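\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amssymb,amsmath,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\USplit}{\cup\textnormal{\textsc{Split}}}

\title{\bf Setwise Distinguishable Permutations\\ and the Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n)$ be the maximum size of a family of permutations of $[n]$ each member of which can be identified by its image on a single set. Haviv recently showed that $m(n)$ lies between $4^n \cdot 2^{-O(\sqrt{n\log n})}$ and $4^n/\sqrt{n}$, and asked to close the gap. We prove that $m(n)$ equals the $n$th Catalan number up to a polylogarithmic factor. In particular, $m(n)=4^n/n^{3/2+o(1)}$. As an application, we determine up to a polylogarithmic factor how many vertices must be kept in a list coloring instance on a split graph in order to preserve the extendable colorings of its clique.
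\end{abstract}

\section{Introduction}

Many problems in extremal combinatorics concern families in which every member has a witness that fits no other member. The theorems of Sperner~\cite{Sperner} and Bollob\'as~\cite{Bollobas} are classical examples. Such a family gives an identity submatrix of an incidence matrix, so its size is at most the rank of that matrix. However, the rank also bounds the size of triangular submatrices, and it can be far from the truth. Consider families of $(n/2)$-dimensional subcubes of $\{0,1\}^n$ in which every subcube has a private point. The rank bound here has order $2^n$, whereas Meshulam~\cite{Meshulam} showed that the maximum size has order $2^n/\sqrt{n}$. Ellis~\cite{Ellis} proved that Meshulam's bound is tight up to a constant factor for subcubes of every dimension.

This paper deals with a problem of this kind for permutations. We show that in this case the rank bound is nearly attained.

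\subsection{Setwise Distinguishable Permutations}

The following notion is due to Haviv~\cite{Haviv}.

\begin{definition}
A family $\mathcal F$ of permutations of $[n]$ is {\em setwise distinguishable} if each $\pi\in\mathcal F$ has a set $A\subseteq[n]$ such that no other member of $\mathcal F$ maps $A$ onto $\pi(A)$. The maximum size of such a family is denoted by $m(n)$.
\end{definition}

It was proved in~\cite{Haviv} that
\[ 2n-O\big(\sqrt{n\log n}\big)\le \log m(n)\le 2n-\tfrac12\log n, \]
and closing this gap was posed as an open problem. All logarithms are binary. We determine the second-order term. Let $C_n=\frac{1}{n+1}\binom{2n}{n}=\Theta(4^n/n^{3/2})$ be the $n$th Catalan number.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for all sufficiently large $n$,
\[ \frac{C_n}{(\log n)^c}\le m(n)\le C_n .\]
In particular, $\log m(n)=2n-\frac32\log n-O(\log\log n)$.
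\end{theorem}

The upper bound is a standard dimension count, and our contribution is the lower bound. Its proof is probabilistic and does not use the construction of~\cite{Haviv}. The last step is inspired by Ellis's use of the boundary of a union of random Hamming balls~\cite{Ellis} (see also Nazarov~\cite{Nazarov}). We carry it out with the well-known coupling by exponential clocks (see, e.g.,~\cite{LiElGamal,AngelSpinka}).

\subsection{Graph Coloring Kernelization}

The quantity $m(n)$ arose from the work of Jansen and Kratsch~\cite{JK} on data reduction for coloring problems. Consider a {\em split graph}, whose vertices are partitioned into a clique and an independent set, with a list of colors from $[q]$ at each vertex. The basic reduction step deletes vertices of the independent set without changing which list colorings of the clique extend to the whole graph. We determine how far this step can go.

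\begin{theorem}\label{thm:split}
In every such instance, all but at most $C_q$ vertices of the independent set can be deleted without changing the set of extendable list colorings of the clique. For all sufficiently large $q$, there is an instance whose independent set has at least $C_q/(\log q)^c$ vertices, none of which can be deleted.
\end{theorem}

The first assertion also lowers the degree of the known kernels for $q$-coloring parameterized by the deletion distance to disjoint unions of split graphs (Corollary~\ref{cor:kernel}).

\subsection{Outline}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:split} in Section~\ref{sec:kernel}. Section~\ref{sec:conclude} lists the questions that remain open.

\section{Setwise Distinguishable Permutations}\label{sec:main}

Let $L$ and $R$ be two disjoint copies of $[n]$, called {\em sides}. Every element of $L\cup R$ has a {\em position} in $[n]$. We view a permutation $\pi$ as a perfect matching between $L$ and $R$. We view a pair $(A,B)$ of subsets of $[n]$ as the vector $x\in\{\pm1\}^{L\cup R}$ that equals $+1$ exactly on $A\subseteq L$ and on $R\setminus B$. Elements are called {\em pluses} and {\em minuses} according to their signs. A matching {\em crosses} $x$ if each of its pairs consists of a plus and a minus. Thus $\pi$ crosses $x$ if and only if $\pi(A)=B$. In this language, \cite[Lemma~2.1]{Haviv} reads as follows.

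\begin{lemma}[\cite{Haviv}]\label{lem:pairs}
$m(n)$ is the maximum size of a set $X\subseteq\{\pm1\}^{L\cup R}$ such that every $x\in X$ is crossed by a perfect matching between $L$ and $R$ that crosses no other member of $X$.
\end{lemma}

The upper bound in Theorem~\ref{thm:main} therefore follows from the next lemma.

\begin{lemma}\label{lem:rank}
The functions $\pi\mapsto\mathbf 1[\pi(A)=B]$, for $A,B\subseteq[n]$, span a real vector space of dimension at most $C_n$.
\end{lemma}

\begin{proof}
Associate with $\pi$ the polynomial $\prod(t_a-t_b)$, where the product is over its pairs $(a,b)\in L\times R$. The coefficient of $\prod_{u:x_u=1}t_u$ is zero unless $\pi$ crosses $x$, in which case it is a sign that depends only on $x$. Hence the dimension in question equals that of the span of these polynomials. They are multilinear and homogeneous of degree $n$, and they are annihilated by $\sum_u\partial/\partial t_u$. The matrix of this operator is the inclusion matrix between the $n$-subsets and the $(n-1)$-subsets of a $2n$-set, which has full rank~\cite{Gottlieb}. Its kernel thus has dimension $\binom{2n}{n}-\binom{2n}{n-1}=C_n$.
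\end{proof}

We turn to the lower bound. Write $x^F$ for the vector obtained from $x$ by flipping the signs on $F$, and put $t_+=\max(t,0)$. If $M$ crosses $x$, then the vectors crossed by $M$ are the vectors $x^F$ with $F$ a union of pairs of $M$. The pluses of $L$ and the minuses of $R$ form one {\em type}, and the remaining elements form the other type. A crossing matching pairs elements of the same type.

The plan is to construct a potential that decreases whenever a {\em sparse} set of pairs is flipped. Section~\ref{sec:gadget} builds a gadget with this property, which leaves some of its vertices unmatched. Section~\ref{sec:typical} finds a set of nearly $C_n$ vectors within which only sparse flips need to be considered. Sections~\ref{sec:potential} and~\ref{sec:matching} combine many gadgets and match the remaining elements. A level set of a single potential would be too small, so Section~\ref{sec:final} combines the level sets of many potentials.

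We use McDiarmid's inequality~\cite{McDiarmid}: a function of $O(N)$ independent variables that changes by $O(1)$ when one variable is changed deviates from its mean by $t$ or more with probability at most $2e^{-\Omega(t^2/N)}$.

\subsection{The Gadget}\label{sec:gadget}

The gadget has $K$ {\em levels}. Level $i$ consists of two {\em cells} $L_i$ and $R_i$, one on each side, of $N$ vertices each. The vertices of the cells $L_i$ are called {\em centers}. We write $\Gamma(w)$ for the neighborhood of $w$ in a graph $\Gamma$, and put $\Gamma[w]=\Gamma(w)\cup\{w\}$.

\begin{lemma}\label{lem:graph}
For all $K$ and $D$ there is $\eps>0$ such that for every multiple $N$ of $D$ there is a graph $\Gamma$ on these vertices with the following properties. The cells $L_i$ and $R_{i'}$ span a $D$-regular bipartite graph whenever $|i-i'|=1$, and there are no other edges. Every set $F$ of at most $\eps N$ vertices satisfies
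\begin{equation}\label{eq:sparse}
\sum_{w\text{ center}}\big(|F\cap\Gamma[w]|-1\big)_+\le\Big(1+\frac1{88}\Big)|F|.
\end{equation}
\end{lemma}

\begin{proof}
Split each cell into $D$ equal groups. For $|i-i'|=1$, join every group of $L_i$ to every group of $R_{i'}$ by an independent uniformly random perfect matching. Let $\gamma=1/(88(D+1))$, $u\le N/(2D)$, and $k=\lfloor(1+\gamma)u\rfloor+1\le 2u$. The probability that some $u$ vertices span at least $k$ edges is at most
\[ \binom{2KN}{u}\binom{u^2}{k}\Big(\frac{2D}{N}\Big)^k\le\big(C\,(u/N)^\gamma\big)^u, \]
where $C$ depends only on $K$ and $D$. For small $\eps$, the sum of these bounds over $1\le u\le(D+1)\eps N$ is less than $1$. So we may fix $\Gamma$ in which every set $U$ of at most $(D+1)\eps N$ vertices spans $e(U)\le(1+\gamma)|U|$ edges.

Given $F$, let $U$ consist of $F$ and of the centers with at least two neighbors in $F$. All degrees are at most $2D$, so $|U|\le(D+1)|F|$. The left side of~\eqref{eq:sparse} is at most $e(U)-|U\setminus F|\le|F|+\gamma|U|$, as required.
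\end{proof}

Fix such a graph for each $N$. Let $Q=2^r$, fix $\tau\in\mathbb F_2^r\setminus\{0\}$, and put $\tau_{+1}=0$ and $\tau_{-1}=\tau$. Let $W=\lfloor D^{2/3}\rfloor$. A {\em labeling} of $\Gamma$ consists of a label $a_e\in\mathbb F_2^r\setminus\{\tau\}$ for each edge, an offset $o_w\in\mathbb F_2^r$ for each center, and an integer weight $\omega_u\in[-W,W]$ for each vertex. For a sign vector $x$ on the vertices, define
\[
\eta_w(x)=o_w+\sum_{p\in\Gamma(w):\,x_p=1}a_{wp},
\qquad
f(\sigma,\eta)=\begin{cases}6&\text{if }\eta=\tau_\sigma,\\-2&\text{if }\eta=\tau_{-\sigma},\\0&\text{otherwise,}\end{cases}
\]
\[
\phi_w(x)=f\big(x_w,\eta_w(x)\big)+4x_w\sum_{p\in\Gamma(w)}x_p,
\qquad
\Phi(x)=\sum_{w\text{ center}}\phi_w(x)+\frac12\sum_u\omega_ux_u .
\]
The {\em gradient} $g_u$ is defined by $\Phi(x)-\Phi(x^{\{u\}})=x_ug_u$. It is an integer and does not depend on $x_u$. The {\em price} of $u$ is $c_u=g_u-31x_u$. Gradients and prices lie in $[-\Lambda,\Lambda]$ for an integer $\Lambda$ that depends only on $D$.

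An edge $wp$ with center $w$ is {\em compatible} with $x$ if
\begin{itemize}
\item[(C1)] it consists of a plus and a minus, and the plus lies in the earlier level,
\item[(C2)] $\eta_w(x)\notin\{0,\tau\}$ and $\eta_w(x)+a_{wp}=\tau_{x_w}$, and
\item[(C3)] the gradient of the minus exceeds the gradient of the plus by exactly $1$.
\end{itemize}
A {\em compatible matching} is a matching of compatible edges. The vertices that it leaves uncovered are {\em free}. The next lemma is the key step of the proof.

\begin{lemma}\label{lem:loss}
Fix a labeling, a sign vector $x$, and a compatible matching. If $F$ is a union of matched pairs and free vertices and $|F|\le\eps N$, then
\[ \Phi(x)-\Phi(x^F)\ge\frac{|F|}{4}+\sum_{u\in F\text{ free}}x_uc_u .\]
\end{lemma}

\begin{proof}
For a center $w$, let
\[ e_w=\phi_w(x^F)-\phi_w(x)-\sum_{u\in F}\big(\phi_w(x^{\{u\}})-\phi_w(x)\big), \]
so that $\Phi(x)-\Phi(x^F)=\sum_{u\in F}x_ug_u-\sum_we_w$. Put $\sigma=x_w$, $\eta=\eta_w(x)$, $J=F\cap\Gamma(w)$, $j=|J|$, and $\eta'=\eta+\sum_{p\in J}a_{wp}$. For $p\in J$, let $d_p=f(\sigma,\eta)-f(\sigma,\eta+a_{wp})$. Since $a_{wp}\ne\tau$, we have $d_p\le6$. If $\eta\notin\{0,\tau\}$, then $d_p\le2$.

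If $w\notin F$, then $e_w=f(\sigma,\eta')-f(\sigma,\eta)+\sum_{p\in J}d_p$. This is zero for $j\le1$, and it is at most $8+6j\le22(j-1)$ for $j\ge2$.

If $w\in F$, then
\[ e_w=f(-\sigma,\eta')-f(-\sigma,\eta)+\sum_{p\in J}(d_p+16\sigma x_p)\le 8+22j .\]
Suppose further that $w$ is matched. Then its partner lies in $J$ and contributes $-6-16=-22$ to the sum, every other $p\in J$ contributes at most $18$, and $f(-\sigma,\eta)=0$. Moreover, $\eta'$ is obtained from $\tau_\sigma$ by adding $j-1$ labels. So $f(-\sigma,\eta')$ equals $-2$ for $j=1$, is at most $0$ for $j=2$, and is at most $6$ for $j\ge3$. In these three cases $e_w$ is at most $-24$, $-4$, and $18j-34$, respectively. In each of them, $e_w\le22j-46$.

Suppose that $F$ consists of $k$ pairs and $k'$ free vertices, so $|F|=2k+k'$. By~\eqref{eq:sparse},
\[ \sum_we_w\le22|F|+\frac{|F|}4+8k'-46k=\frac{|F|}4+30k'-2k. \]
By (C3), each pair contributes $-1$ to $\sum_{u\in F}x_ug_u$, and each free vertex contributes $x_uc_u+31$. Therefore
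\[ \Phi(x)-\Phi(x^F)\ge k+k'-\frac{|F|}4+\sum_{u\in F\text{ free}}x_uc_u, \]
and the lemma follows from $k+k'\ge|F|/2$.
\end{proof}

We next show that the free pluses can be made more expensive on average than the free minuses. The {\em profile} of a compatible matching records, for each type and each integer $c\in[-\Lambda,\Lambda]$, the numbers $p^+(c)$ and $p^-(c)$ of free pluses and free minuses of that type with price $c$.

\begin{lemma}\label{lem:profile}
There are constants $K,Q,D$ such that for every sufficiently large multiple $N$ of $D$ and every $\delta\in[N^{-1/4},1/100]$, there is a profile $P$ with the following properties. For each type,
\begin{equation}\label{eq:surplus}
\Big|\sum_c\big(p^+(c)-p^-(c)\big)\Big|\le2K\delta N
\qquad\text{and}\qquad
\sum_cc\,\big(p^+(c)-p^-(c)\big)\ge N .
\end{equation}
For uniformly random signs and labeling, the following hold with probability $1-e^{-\Omega(\delta^2N)}$.
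\begin{itemize}
\item[(G1)] For every cell and sign, the number of vertices of the cell with that sign is within $\delta N$ of $N/2$, and the sum of their gradients is at most $\delta N$ in absolute value.
\item[(G2)] The profile of some compatible matching differs from $P$ by at most $\delta N$ in every entry.
\end{itemize}
\end{lemma}

\begin{proof}
We first find a nearly perfect compatible matching. Fix large $K$ and $Q$ and let $D\to\infty$. Until the constants are chosen, the $O$-notation hides absolute constants.

Write $g_u=\omega_u+z_u$, where $z_u$ does not depend on the weights. The variable $z_u$ is the sum of $8\sum_{v\in\Gamma(u)}x_v$ and at most $2D$ bounded terms, each involving a different offset. Given the signs and the edge labels, these terms are independent and have mean zero. Hence $\E z_u=0$ and $\E z_u^2=O(D)$.

Call an edge {\em eligible} if it satisfies (C1) and (C2). A vertex outside the first and last levels has $D$ edges to the level prescribed for its partner by (C1). We count the eligible ones using Chernoff's bound, ignoring events of probability exponentially small in $D$.
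\begin{itemize}
\item At a center $w$, every possible label appears on $(1+O(1/Q))D/(2Q)$ of those edges whose other end has sign $-x_w$. If $\eta_w\notin\{0,\tau\}$, which has probability $1-2/Q$, then exactly one possible label satisfies (C2). Otherwise none does.
\item At any other vertex $p$, there are $(1+O(1/Q))D/2$ such edges $wp$ with $x_w=-x_p$ and $a_{wp}\neq0$. The offsets make each of them eligible independently with probability $1/Q$.
\end{itemize}
So the vertex has $(1+O(1/Q))D/(2Q)$ eligible edges with probability at least $1-2/Q-o(1)$. Also, every vertex has at most $D/Q$ eligible edges, except with exponentially small probability.

Now reveal everything except the weights of the neighbors of a vertex $u$. An eligible edge $uv$ satisfies (C3) for just one value $\omega_u+z_u-z_v\pm1$ of $\omega_v$. With probability $1-o(1)$, we have $|\omega_u|\le W-3D^{0.6}$ and $|z_u|\le D^{0.6}$, and all but $o(D)$ neighbors $v$ have $|z_v|\le D^{0.6}$. For those neighbors the required value lies in $[-W,W]$. The degree of $u$ in the graph of compatible edges is conditionally binomial with success probability $1/(2W+1)$. Let $\Delta=D/(2Q(2W+1))$, which tends to infinity. It follows that every degree has second moment $O(\Delta^2)$. It also follows that, for large $D$, the expected fraction of vertices whose degree is not $(1+O(1/Q))\Delta$ is $O(\beta)$, where $\beta=1/Q+1/K$.

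Delete these vertices. By the Cauchy--Schwarz inequality, the expected number of deleted edges is $O(\sqrt\beta)\Delta KN$. The remaining bipartite graph has at least $(1-O(\sqrt\beta))\Delta KN$ edges in expectation, and its maximum degree is at most $(1+O(\beta))\Delta$. By K\H{o}nig's edge-coloring theorem, its largest matching has expected size at least $(1-O(\sqrt\beta))KN$. Fix $K\ge4$, $Q$, and $D$ so that with probability at least $3/4$, some compatible matching leaves at most $KN/200$ vertices free.

Since $\E g_u=0$ and $g_u$ is independent of $x_u$, the gradient sums in (G1) have mean zero. By McDiarmid's inequality, (G1) holds with probability $1-e^{-\Omega(\delta^2N)}$. Suppose that (G1) holds and that at most $KN/200$ vertices are free. The first inequality in~\eqref{eq:surplus} is immediate. For a given type, let $k$ be the number of matched pairs and $k'$ the number of free vertices. By (C3), the second sum in~\eqref{eq:surplus} equals
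\[ \sum_{u\text{ of this type}}x_ug_u+k-31k'\ \ge\ -2K\delta N+KN\Big(\frac12-\delta\Big)-32k'\ \ge\ N .\]
Thus, with probability at least $1/2$, some compatible matching has a profile satisfying~\eqref{eq:surplus}. There are $N^{O(1)}$ profiles, so one such profile $P$ is attainable with probability $N^{-O(1)}$.

Consider the least $\ell_\infty$-distance between $P$ and the profile of a compatible matching. Changing one sign, label, offset, or weight affects the prices and compatible edges at $O(1)$ vertices, so it changes this distance by $O(1)$. The distance is zero with probability $N^{-O(1)}$, so by McDiarmid's inequality its mean is $O(\sqrt{N\log N})=o(\delta N)$. A second application of the inequality gives (G2).
\end{proof}

From now on, $K,Q,D,\Lambda$, and $\eps$ are absolute constants.

\subsection{Typical Vectors}\label{sec:typical}

Let $n$ be large, and put $\rho=\lceil\log n\rceil$. We make no attempt to optimize the powers of $\rho$. Define
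\[ n_0=\rho^{160},\qquad d_\kappa=2^{\kappa-1}n_0,\qquad b_\kappa=\big\lceil\sqrt{d_\kappa}/\rho^{50}\big\rceil\ge\rho^{30}, \]
and let $s$ be maximal with $d_{s+1}\le n/4$. The first $n_0$ positions and the last $n_0$ positions form the two {\em end blocks}. The other positions are divided into {\em zones}. For $1\le\kappa<s$, the left and right zones of {\em index} $\kappa$ are $(d_\kappa,d_{\kappa+1}]$ and $(n-d_{\kappa+1},n-d_\kappa]$. Those of index $s$ are $(d_s,\lfloor n/2\rfloor]$ and $(\lfloor n/2\rfloor,n-d_s]$.

{\em Cut} $i$ separates the positions up to $i$ from the later ones. The cuts of a zone $(i,i']$ are $i,\dots,i'$. Every cut $i$ of a zone of index $\kappa$ satisfies $d_\kappa\le\min(i,n-i)\le8d_\kappa$. The {\em height} of the vector $x$ associated with $(A,B)$ at cut $i$ is
\[ h_i(x)=|A\cap[i]|-|B\cap[i]| .\]
For each type, $h_i(x)$ is the number of pluses minus the number of minuses of that type to the left of the cut. Call $x$ {\em typical} if
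\begin{itemize}
\item[(T1)] $h_n(x)=0$, and $h_i(x)\ge1$ for $0<i<n$,
\item[(T2)] for every interval $I$, both $|A\cap I|$ and $|B\cap I|$ are within $2\sqrt{\rho|I|}$ of $|I|/2$, and
\item[(T3)] $h_i(x)\ge\rho^{15}b_\kappa$ for every cut $i$ of a zone of index $\kappa$.
\end{itemize}

\begin{lemma}\label{lem:Y}
There is a set $Y$ of $\Omega(C_n/\rho^{320})$ typical vectors with the following property. If $x,y\in Y$ and $h_i(y)\le h_i(x)$ for all $i$, then $h_i(x)=h_i(y)$ whenever $\min(i,n-i)\le n_0$, and $h_i(x)-h_i(y)<3b_\kappa$ for every cut $i$ of a zone of index $\kappa$.
\end{lemma}

\begin{proof}
In each zone of index $\kappa$, choose $O(\rho^{102})$ cuts, called {\em checkpoints}, so that every cut of the zone is within distance $d_\kappa/\rho^{102}$ of one. There are $O(\rho^{103})$ checkpoints in total. Under (T2), the heights at a cut and at the nearest checkpoint differ by at most $4\sqrt{d_\kappa/\rho^{101}}\le b_\kappa$.

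By the ballot formula (see~\cite{Shapiro}), the number of pairs of subsets of $[i]$ with $h_1,\dots,h_i\ge1$ and $h_i=t$ is $\frac ti\binom{2i}{i+t}=O(t4^i/i^{3/2})$, and exactly $C_{n-1}$ vectors satisfy (T1). Choose one of them uniformly at random. Applying the formula on both sides of cut $i$ gives
\[ \Pr[h_i=t]=O\big(t^2/\min(i,n-i)^{3/2}\big). \]
So the height at a given checkpoint is less than $2\rho^{15}b_\kappa$ with probability $O(\rho^{-105})$, and with probability $1-o(1)$ this happens at no checkpoint. By Hoeffding's inequality, only $O(4^n/n^6)$ vectors violate (T2). Hence $(1-o(1))C_{n-1}$ vectors are typical.

For a typical $x$, let $V(x)$ be the sum of $h_i(x)$ over all $i$ with $\min(i,n-i)\le n_0$, plus the sum of $\lfloor h_i(x)/b_\kappa\rfloor$ over the checkpoints of all zones. By (T1) and (T2), each of the latter terms is $O(\rho^{51})$. Thus $V$ takes $O(n_0^2)=O(\rho^{320})$ values. Let $Y$ be its largest level set. For $x$ and $y$ as in the statement, every term of $V(y)$ is at most the corresponding term of $V(x)$, so they are all equal. This gives the first assertion. It also shows that the heights of $x$ and $y$ differ by less than $b_\kappa$ at every checkpoint, which gives the second.
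\end{proof}

\subsection{A Family of Potentials}\label{sec:potential}

\paragraph*{Segments.}
Divide each zone of index $\kappa$ into intervals, called {\em segments}, of lengths between $\rho^{13}b_\kappa$ and $2\rho^{13}b_\kappa$. Number them $0,1,2,\dots$ from left to right, and call segment $0$ the {\em leader} of the zone. Each segment receives a {\em rank}, a {\em left parent}, and a {\em right parent}.
\begin{itemize}
\item The leader of a zone of index $\kappa$ has rank $2\rho-\kappa>\rho$. Its parents are the leaders of the left and right zones of index $\kappa-1$, or the two end blocks if $\kappa=1$.
\item Segment $j\ge1$ has rank $\nu<\rho$, where $2^\nu$ is the largest power of two dividing $j$. Its left parent is segment $j-2^\nu$ of its zone. Its right parent is segment $j+2^\nu$ if that segment exists. Otherwise it is the leader of the next zone, or the right end block if there is no next zone.
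\end{itemize}
This hierarchy has three properties.
\begin{itemize}
\item[(P1)] The left parent of a segment lies to its left, and the right parent lies to its right. Each is an end block or a segment of larger rank.
\item[(P2)] Every parent has $O(\rho)$ children. The children of a segment lie in zones whose index differs from its own by at most $1$, and those of an end block lie in zones of index $1$.
\item[(P3)] A cut of a zone of index $\kappa$ lies inside the interval spanned by a child and its parent for only $O(\rho)$ such pairs, and each of these children has length $O(\rho^{13}b_\kappa)$.
\end{itemize}
The first two are immediate. For (P3), each rank accounts for $O(1)$ pairs, and a pair whose child lies in a zone of index $\kappa'$ spans only zones of index at least $\kappa'-1$.

\paragraph*{Layers.}
For a segment $S$ in a zone of index $\kappa$, put
\[ H=4\rho^2\big(\rho+\operatorname{rank}(S)\big)=\Theta(\rho^3), \]
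and let $N$ be the largest multiple of $D$ with $\rho^6KH^2N\le|S|$. Then $N=\Theta(\rho b_\kappa)$. Divide the first $\rho^6KH^2N$ positions of $S$ into $\rho^6$ consecutive {\em layers}, each consisting of $K$ consecutive {\em levels} of $H^2N$ positions. The elements at the remaining $O(\rho^{12})$ positions are {\em idle}.

Each layer hosts $H^2$ gadgets with cells of size $N$. For every integer $\ell$ with $|\ell|<H$, exactly $H-|\ell|$ of them are given the {\em shift} $\ell$. A {\em layout} $\theta$ specifies a labeling of every gadget. It also specifies, for every level of every layer and for each side, a bijection between its $H^2N$ elements and the vertices of the corresponding cells of the gadgets. A layout thus places the elements of each layer in disjoint gadgets. Define
\[ \Psi_\theta(x)=\sum_{\text{gadgets }G}\Big(\Phi_G(x)+\frac{\ell_G}{2}\sum_{u\in G}x_u\Big), \]
where $\Phi_G$ and $\ell_G$ are the potential and the shift of $G$. Put $\delta=\rho^{-6}$. A layout is {\em good} for $x$ if every gadget satisfies (G1) and (G2), where all gadgets of a segment use the same profile $P$ from Lemma~\ref{lem:profile}. Finally, put $\lambda=\rho^{-22}$, and define a probability distribution on the layouts by
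\[ \mu_x(\theta)=\frac{e^{-\lambda\Psi_\theta(x)}}{Z(x)},\qquad Z(x)=\sum_\theta e^{-\lambda\Psi_\theta(x)} .\]

\begin{lemma}\label{lem:tilt}
If $x$ is typical, then a layout drawn from $\mu_x$ is good for $x$ with probability at least $1/2$. If $x$ and $y$ are typical and differ on exactly $k$ elements of the layers, then $Z(y)\le e^{\lambda k/8}Z(x)$.
\end{lemma}

\begin{proof}
The {\em counts} of a vector are its numbers of pluses on each side of each level. Call a vector {\em balanced} if it satisfies (T2) whenever $I$ is a level. Fix a balanced $x$ and a layer.

Under a uniformly random layout, the signs in the gadgets of the layer are uniform subject to $2K$ prescribed counts. Independent uniform signs have these counts with probability $n^{-O(1)}$. By Lemma~\ref{lem:profile}, some gadget of the layer violates (G1) or (G2) with probability at most $n^{O(1)}e^{-\Omega(\rho^{-12}N)}$. The distribution $\mu_x$ is a product over the layers, and this layer contributes $O(H^3N)$ to $\Psi_\theta(x)$. So passing to $\mu_x$ multiplies the probability by at most $e^{O(\lambda H^3N)}=e^{O(\rho^{-13}N)}$. Since $N\ge\rho^{30}$, the result is at most $n^{-2}$. Hence $\theta\sim\mu_x$ is good with probability at least $1-1/n$.

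By symmetry, $Z$ depends only on the counts. Let $U$ be the set of elements of a given sign on one side of one level, and let $v\in U$. Then
\begin{equation}\label{eq:ratio}
\frac{Z(x^{\{v\}})}{Z(x)}=\E_{\theta\sim\mu_x}\Big[\frac1{|U|}\sum_{u\in U}e^{\lambda x_u(g_u+\ell_u)}\Big],
\end{equation}
where $g_u$ is the gradient of $u$ in its gadget and $\ell_u$ is the shift of that gadget. We always have $g_u+\ell_u=O(H)$. The shifts in a layer sum to zero, so for a good layout (G1) gives $\sum_{u\in U}(g_u+\ell_u)=O(\delta H^3N)$, while $|U|=\Theta(H^2N)$. Thus~\eqref{eq:ratio} is at most
\[ 1+O\big(\lambda\delta H+\lambda H/n+\lambda^2H^2\big)\le e^{\lambda/8}. \]
One can pass from the counts of $x$ to those of $y$ by at most $k$ single flips, changing each count monotonically. All intermediate vectors are balanced, so the second assertion follows.
\end{proof}

\subsection{The Matching}\label{sec:matching}

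The {\em value} of a free vertex $u$ of a gadget $G$ is $c_u+\ell_G$. The value of an idle element is $0$.

\begin{lemma}\label{lem:matching}
Let $x$ be typical and let $\theta$ be good for $x$. Then $x$ is crossed by a perfect matching $M$ between $L$ and $R$ with the following properties.
\begin{itemize}
\item[(M1)] In every pair, the plus has a smaller position than the minus. No pair lies within one level.
\item[(M2)] $M$ contains a compatible matching of every gadget. Every other pair either meets an end block, or contains a free vertex of a gadget and has a plus whose value is at least that of its minus.
\end{itemize}
\end{lemma}

\begin{proof}
Take in each gadget a compatible matching as in (G2). We match the remaining elements of each type separately, in four steps.

\medskip\noindent{\em Step 1: the end blocks.}
By (T1), the minuses of the left end block can be matched greedily, from left to right, to pluses at smaller positions. This leaves $h_{n_0}(x)\ge\rho^{15}b_1$ pluses of the block unmatched. Symmetrically, match the pluses of the right end block to later minuses, leaving at least $\rho^{15}b_1$ minuses. Call the unmatched elements of both blocks {\em reserved}.

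\medskip\noindent{\em Step 2: consecutive layers.}
Consider two consecutive layers of a segment. For an integer $v$, let $\Delta(v)$ be the number of free pluses of value at least $v$ in the first layer, minus the number of free minuses of value at least $v$ in the second. Using the profile $P$, put $t(j)=\sum_{c\ge j}(p^+(c)-p^-(c))$. Let $\Sigma\ge N$ be the second sum in~\eqref{eq:surplus}. Then $t(j)=0$ for $j>\Lambda$, $t(j)=O(\delta N)$ for $j\le-\Lambda$, and $\sum_{-\Lambda<j\le\Lambda}t(j)=\Sigma+O(\delta N)$. Since $H^2\delta=O(1)$, property (G2) gives
\[
\Delta(v)=\sum_{-\Lambda<j\le\Lambda}t(j)\,(H-|v-j|)_++O(N)=\Sigma\cdot(H-|v|)_++O(N).
\]

Reserve $\rho^2N$ free pluses of the first layer with values in $[H-2\rho^2,H-\rho^2]$, and $\rho^2N$ free minuses of the second with values in $[-H+\rho^2,-H+2\rho^2]$. This is possible: by~\eqref{eq:surplus} and (G2), every gadget has $\Omega(N)$ free pluses and $\Omega(N)$ free minuses of the type, and each of the two ranges contains all the values of $\Omega(\rho^4)$ gadgets.

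Removing the reserved elements changes $\Delta(v)$ only when $|v|\le H-\rho^2$, and then by at most $\rho^2N$. So afterwards $\Delta(v)\ge-O(N)$ for all $v$. Go through the remaining minuses in decreasing order of value, and match each to an unused plus of at least the same value whenever one exists. Only $O(N)$ minuses stay unmatched. The total numbers of pluses and minuses differ by $O(N)$, so only $O(N)$ pluses stay unmatched.

Do this for every two consecutive layers of every segment. Call an element {\em exceptional} if it is now neither matched nor reserved. This includes the idle elements, the free minuses of the first layer, and the free pluses of the last layer. A segment has $O(\rho^6N+H^2N+\rho^{12})=O(\rho^6N)$ exceptional elements, and their values lie in $[-H-\Lambda,H+\Lambda]$. It has $\Omega(\rho^8N)$ reserved elements of each sign.

\medskip\noindent{\em Step 3: exceptional elements.}
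Match the exceptional minuses of each segment to reserved pluses of its left parent, and its exceptional pluses to reserved minuses of its right parent. By (P2), a segment is asked for $O(\rho^7N)$ elements and an end block for $O(\rho^{14}b_1)$ elements, so the reserves suffice. By (P1), a parent segment has a parameter $H'\ge H+4\rho^2$, where $H$ is the parameter of the child. Its reserved pluses therefore have values at least $H+2\rho^2$, and its reserved minuses have values at most $-H-2\rho^2$. So the new pairs satisfy (M2).

\medskip\noindent{\em Step 4: the unused reserves.}
Consider a cut $i$ of a zone of index $\kappa$. By (P3), only $O(\rho^{14}b_\kappa)$ of the pairs chosen so far have an element on each side of it. By (T3), the unmatched pluses to its left therefore outnumber the unmatched minuses to its left by at least $\rho^{15}b_\kappa/2$. This exceeds the length of any segment of the zone. Hence we can process the segments from left to right and match the remaining minuses of each to unused pluses that precede the segment. As $h_n(x)=0$, the pluses left at the end can be perfectly matched to the reserved minuses of the right end block. These pairs satisfy (M2), because reserved pluses of segments have positive values and reserved minuses of segments have negative values.

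\medskip
Property (M1) holds for compatible pairs by (C1), and for all other pairs by construction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We first combine the preceding lemmas. Let $Y$ be the set from Lemma~\ref{lem:Y}.

\begin{lemma}\label{lem:increase}
Let $x\in Y$, let $\theta$ be good for $x$, and let $M$ be given by Lemma~\ref{lem:matching}. If $M$ crosses $y\in Y\setminus\{x\}$, then $\mu_y(\theta)\ge e^{\lambda/8}\mu_x(\theta)$.
\end{lemma}

\begin{proof}
Write $y=x^F$, where $F$ is a nonempty union of pairs of $M$. By (M1), $h_i(x)-h_i(y)$ is the number of these pairs that are separated by cut $i$. In particular it is nonnegative, so Lemma~\ref{lem:Y} applies.

A pair that meets an end block is separated by a cut $i$ with $\min(i,n-i)\le n_0$. Hence $F$ avoids the end blocks. By (M2), the number $k$ of elements of $F$ that lie in gadgets is positive. A pair that meets a level is separated by one of the two cuts bounding that level. So in a zone of index $\kappa$, the set $F$ has fewer than $6b_\kappa$ elements in each level, and fewer than $6Kb_\kappa\le\eps N$ elements in each gadget.

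We may therefore apply Lemma~\ref{lem:loss} to every gadget. Flipping a compatible pair does not change the shift term of $\Psi_\theta$, so
\[ \Psi_\theta(x)-\Psi_\theta(y)\ge\frac k4+\sum_{u\in F\text{ free or idle}}x_u\cdot\operatorname{value}(u)\ge\frac k4, \]
where the last inequality holds pair by pair, by (M2). By Lemma~\ref{lem:tilt}, $\mu_y(\theta)/\mu_x(\theta)\ge e^{\lambda k/4-\lambda k/8}\ge e^{\lambda/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemmas~\ref{lem:pairs} and~\ref{lem:rank}. For the lower bound, assign to the layouts independent exponential random variables $E_\theta$ with mean $1$. For $x\in Y$, let
\[ T(x)=\min_\theta\frac{E_\theta}{\mu_x(\theta)}, \]
and let $\theta_x$ be the layout attaining the minimum. This is a minimum of independent exponential variables whose rates sum to $1$. So $T(x)$ is exponential with mean $1$, the layout $\theta_x$ has distribution $\mu_x$, and the two are independent. Define
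\[ X=\big\{x\in Y:\ \theta_x\text{ is good for }x\text{ and }e^{-\lambda/8}<T(x)\le1\big\}. \]
By Lemma~\ref{lem:tilt}, each $x\in Y$ belongs to $X$ with probability $\Omega(\lambda)$. Fix an outcome with $|X|=\Omega(\lambda|Y|)=\Omega(C_n/\rho^{342})$.

For $x\in X$, let $M_x$ be the matching given by Lemma~\ref{lem:matching} for $x$ and $\theta_x$. If $M_x$ crosses $y\in Y\setminus\{x\}$, then by Lemma~\ref{lem:increase},
\[ T(y)\le\frac{E_{\theta_x}}{\mu_y(\theta_x)}\le e^{-\lambda/8}\,T(x)\le e^{-\lambda/8}, \]
so $y\notin X$. Thus $x$ is the only member of $X$ crossed by $M_x$. By Lemma~\ref{lem:pairs}, $m(n)\ge|X|$, which proves the theorem with $c=343$.
\end{proof}

\section{Graph Coloring Kernelization}\label{sec:kernel}

A {\em list coloring} of a graph assigns to every vertex a color from its list so that adjacent vertices receive distinct colors.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
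If the clique has more than $q$ vertices, then it has no list coloring and the first assertion is trivial. Otherwise, identify the clique with a subset of $[q]$, so that each of its list colorings is the restriction of a permutation $\pi$ of $[q]$. A vertex $v$ of the independent set, with neighborhood $A_v$ and list $B_v$, has no available color exactly when $B_v\subseteq\pi(A_v)$. Let $\chi_v(\pi)$ be the indicator of this event. A coloring of the clique extends if and only if all the $\chi_v$ vanish at $\pi$.

The function $\chi_v$ is the sum of the functions $\mathbf 1[\pi(A_v)=B]$ over $B\supseteq B_v$. By Lemma~\ref{lem:rank}, some set of at most $C_q$ of the functions $\chi_v$ spans them all. If these vanish at $\pi$, then so do the others. Hence the other vertices can be deleted.

For the second assertion we use the encoding of~\cite{Haviv}. Take a set $X$ of $m(q)$ pairs as in Lemma~\ref{lem:pairs}. Form a clique on $[q]$ with full lists, and for each $(A,B)\in X$ add a vertex with neighborhood $A$ and list $B$. Since $|A|=|B|$, this vertex has no available color exactly when $\pi(A)=B$. For each added vertex, some coloring of the clique is therefore blocked by that vertex alone, so the vertex cannot be deleted. Theorem~\ref{thm:main} completes the proof.
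\end{proof}

Let $\USplit$ be the class of disjoint unions of split graphs. In the $q$-coloring problem on $\USplit+k\mathrm v$ graphs, the input is a graph together with $k$ vertices whose deletion leaves a member of $\USplit$. A {\em kernel} is a polynomial-time algorithm that outputs an equivalent instance of size bounded in terms of $k$. Jansen and Kratsch~\cite{JK} proved the following for every hereditary class: if each uncolorable instance in the class with lists from $[q]$ has an uncolorable sub-instance on at most $t$ vertices, then the corresponding problem has a kernel with $O(k^{qt})$ vertices.

\begin{corollary}\label{cor:kernel}
Every uncolorable instance with a graph in $\USplit$ and lists from $[q]$ has an uncolorable sub-instance on at most $C_q+q$ vertices. Hence the $q$-coloring problem on $\USplit+k\mathrm v$ graphs has a kernel with $O(k^{q(C_q+q)})$ vertices.
\end{corollary}

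\begin{proof}
Pass to an uncolorable component. If its clique has more than $q$ vertices, keep $q+1$ of them. Otherwise, apply the first assertion of Theorem~\ref{thm:split}.
\end{proof}

The previous bound on the size of such a sub-instance was $2^q\binom{q}{\lfloor q/2\rfloor}+q$~\cite{Haviv}, which is larger by a factor of order $q$.

\section{Concluding Remarks}\label{sec:conclude}

Theorem~\ref{thm:main} shows that the ratio $C_n/m(n)$ is at most polylogarithmic in $n$. Our exponent can certainly be reduced, but we do not know whether the ratio is bounded. We also do not know an explicit family of size $C_n/n^{o(1)}$.

The pairs constructed in~\cite{Haviv} have the additional property that every permutation maps the first set of some pair onto the second. The conditional kernel lower bound of that paper relies on this covering property. Our construction does not provide it, so we do not improve that lower bound. It remains open whether split graphs admit minimal uncolorable instances with $C_q/q^{o(1)}$ vertices.

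\begin{thebibliography}{99}

\bibitem{AngelSpinka}
O.~Angel and Y.~Spinka.
Pairwise optimal coupling of multiple random variables.
arXiv:1903.00632, 2019.

\bibitem{Bollobas}
B.~Bollob\'as.
On generalized graphs.
{\em Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{Ellis}
D.~Ellis.
Irredundant families of subcubes.
{\em Math. Proc. Cambridge Philos. Soc.}, 150:257--272, 2011.

\bibitem{Gottlieb}
D.~H. Gottlieb.
A certain class of incidence matrices.
{\em Proc. Amer. Math. Soc.}, 17:1233--1237, 1966.

\bibitem{Haviv}
I.~Haviv.
Setwise distinguishable permutations.
arXiv:2606.21298, 2026.

\bibitem{JK}
B.~M.~P. Jansen and S.~Kratsch.
Data reduction for graph coloring problems.
{\em Inf. Comput.}, 231:70--88, 2013.

\bibitem{LiElGamal}
C.~T. Li and A.~El~Gamal.
Strong functional representation lemma and applications to coding theorems.
{\em IEEE Trans. Inform. Theory}, 64:6967--6978, 2018.

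\bibitem{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{Meshulam}
R.~Meshulam.
On families of faces in discrete cubes.
{\em Graphs Combin.}, 8:287--289, 1992.

\bibitem{Nazarov}
F.~Nazarov.
On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure.
In {\em Geometric Aspects of Functional Analysis}, pages 169--187. Springer, 2003.

\bibitem{Shapiro}
L.~W. Shapiro.
A Catalan triangle.
{\em Discrete Math.}, 14:83--90, 1976.

\bibitem{Sperner}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
{\em Math. Z.}, 27:544--548, 1928.

\end{thebibliography}

\end{document}
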